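\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Damped Klein--Gordon equation with a delta potential]{Classification of global solutions of the damped nonlinear Klein--Gordon equation with a delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the long-time behavior of the global solutions of
\[
\partial_t^2u-\partial_x^2u+2\alpha\partial_tu+u-\gamma\delta_0u-|u|^{p-1}u=0
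\]
on the line, for all $p>1$, $\alpha>0$ and $\gamma\in\R$. For $p>2$ and $\gamma<2$, Ishizuka proved that global solutions split into solitary waves, and left open which signs occur and how the waves move. We give a necessary and sufficient condition for a configuration to occur, and we determine the position of every wave up to $o(1)$. In particular, two neighboring waves of the same sign can escape to opposite sides of the origin if and only if $|\gamma|\geq2$. Their distance to the origin is asymptotic to $\frac12\log t$ if $|\gamma|>2$, to $\frac1{p+1}\log t$ if $\gamma=-2$, and to $\frac p{p+1}\log t$ if $\gamma=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Let $p>1$, $\alpha>0$ and $\gamma\in\R$. This paper concerns real-valued solutions of
\begin{equation}\label{DNKG}\tag{DNKG}
\partial_t^2u+2\alpha\partial_tu+\Lambda_\gamma u=f(u),\qquad \Lambda_\gamma=-\partial_x^2+1-\gamma\delta_0,
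\end{equation}
where $x\in\R$ and $f(u)=|u|^{p-1}u$. We put $F(u)=|u|^{p+1}/(p+1)$ and $\vec u=(u,\partial_tu)$.

The operator $\Lambda_\gamma$ is self-adjoint and bounded below with form domain $H^1$, and $f:H^1\to L^2$ is locally Lipschitz. By the standard theory \cite[Chapter 4]{CH}, \eqref{DNKG} is therefore locally well-posed in $\cH=H^1\times L^2$. Solutions are $C^1$ in time with values in $L^2\times H^{-1}$, depend continuously on the data, and continue as long as they are bounded. The energy satisfies
\begin{equation}\label{energy}
E_\gamma(\vec u)=\tfrac12\|\partial_tu\|_{L^2}^2+\tfrac12\langle\Lambda_\gamma u,u\rangle-\int F(u),\qquad
\frac{d}{dt}E_\gamma(\vec u)=-2\alpha\|\partial_tu\|_{L^2}^2 .
\end{equation}

For $\gamma=0$, the nonzero stationary solutions are the translates of $\pm Q$, where
\[
Q(x)=c_Q\Big(2\cosh\frac{(p-1)x}{2}\Big)^{-\frac2{p-1}},\qquad c_Q^{p-1}=2(p+1).
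\]
For $\gamma\neq0$, a nonzero stationary solution is a translate of $\pm Q$ on each half-line. Hence $|u'(0^+)|=|u'(0^-)|<|u(0)|$, while $u'(0^+)-u'(0^-)=-\gamma u(0)$. So there is none if $|\gamma|\geq2$, and for $0<|\gamma|<2$ there are only $\pm Q_\gamma$, where
\[
Q_\gamma(x)=Q(|x|+\xi),\qquad \xi=\frac1{p-1}\log\frac{2+\gamma}{2-\gamma}.
\]

\subsection{Main results}
Let $\gamma\ne0$. A \emph{type} consists of integers $K_\pm\geq0$, a number $\sigma_0\in\{0,\pm1\}$ with $\sigma_0=0$ if $|\gamma|\geq2$, and signs $\sigma_k=\pm1$ for
\[
k\in I=\{-K_-,\dots,-1\}\cup\{1,\dots,K_+\}.
\]
We put $K=K_++K_-$ and $k^\pm=k\pm\sgn k$, and we set $\sigma_{\pm1}=0$ if $K_\pm=0$. For $y\in\R^I$, with $y_0=z_0=0$, let
\begin{gather*}
z_k=(\sgn k)y_k,\qquad d_k=y_k-y_{k^-},\qquad D=\min_{k\in I}d_k,\\
Q_0=\sigma_0Q_\gamma,\qquad Q_k=\sigma_kQ(\cdot-z_k),\qquad S(y)=Q_0+\sum_{k\in I}Q_k .
\end{gather*}
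Here $D=\infty$ if $K=0$. A global solution \emph{has this type} if, for some function $y(t)$,
\begin{equation}\label{type}
\|u(t)-S(y(t))\|_{H^1}+\|\partial_tu(t)\|_{L^2}\to0,\qquad D(y(t))\to\infty\qquad(t\to\infty).
\end{equation}

\begin{definition}
A type is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item $\sigma_k=-\sigma_{k^-}$ for every $k\in I$ such that $\sigma_{k^-}\ne0$.
\item If $\sigma_0=0$ and exactly one of $K_\pm$ is zero, then $\gamma<0$ or $\gamma\geq2$.
\item If $\sigma_0=0$ and $\sigma_1\sigma_{-1}=1$, then $|\gamma|\geq2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T1}
Let $p>1$, $\alpha>0$ and $\gamma\neq0$. Every global solution of \eqref{DNKG} has an admissible type. Conversely, every admissible type is the type of a global solution.
\end{theorem}

The motion of the waves depends only on the type. To describe it, put
\[
\kappa=\frac{c_Q^2}{\alpha\|Q'\|_{L^2}^2},\qquad \beta=\frac{\gamma}{2-\gamma},\qquad \tau=-(1+\beta)\sigma_1\sigma_{-1},
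\]
the last two for $\gamma\ne2$. Given $\vartheta>0$, let
\begin{equation}\label{theta}
\theta_k=|k|-1+\vartheta,\qquad \Theta_{\pm l}=\sum_{j=l}^{K_\pm}\theta_{\pm j}\quad(l\geq1),\qquad \Theta=\Theta_1+\Theta_{-1}.
\end{equation}
We call a type \emph{critical} if $\gamma=-2$ and $\sigma_1\sigma_{-1}=1$.

\begin{theorem}\label{T2}
Let $p>1$, $\alpha>0$, $\gamma\ne0$, and let $\vec u$ be a global solution satisfying \eqref{type}. If $K=0$, then $\vec u$ converges exponentially to $(Q_0,0)$. Otherwise, for $1\leq l\leq K_\pm$,
\begin{equation}\label{law}
y_{\pm l}(t)=(l-1+\vartheta)\log(\kappa t)-\log A_\pm-\sum_{j=2}^{l}\log\Theta_{\pm j}+o(1),
\end{equation}
where $\vartheta$ and $A_\pm$ are as follows.
\begin{itemize}
\item[(a)] If $\sigma_0\neq0$, then $\vartheta=1$ and $A_\pm=e^{\xi}\Theta_{\pm1}$.
\item[(b)] If $\sigma_0=0$, $\gamma\neq2$ and the type is not critical, then $\vartheta=\frac12$, and the numbers $A_\pm$ with $K_\pm\geq1$ form the unique positive solution of
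\begin{equation}\label{alg}
-\beta A_\pm^2+\tau A_+A_-=\Theta_{\pm1}=\tfrac12K_\pm^2 .
\end{equation}
\item[(c)] If the type is critical, then $\vartheta=\frac1{p+1}$ and $A_\pm=(\Theta/2)^{1/(p+1)}$.
\item[(d)] If $\gamma=2$ and $\sigma_1\sigma_{-1}\geq0$, then $\vartheta=\frac p{p+1}$ and $A_\pm=\Theta_{\pm1}(2/\Theta)^{1/(p+1)}$.
\item[(e)] If $\gamma=2$ and $\sigma_1\sigma_{-1}=-1$, then $\vartheta=\frac12$ and $A_\pm=(\Theta/2)^{1/2}$.
\end{itemize}
\end{theorem}

\begin{remark}
For $p>2$, \cite[Theorem 1.3]{I} gives the upper bound $\frac12\log t+C$ for the position of a single wave ($\gamma<0$) and of an even pair ($\gamma\leq-2$). By Theorem \ref{T2}, a single wave with $\gamma<0$ satisfies
\[
|z(t)|=\frac12\log\Big(\frac{2|\gamma|}{2+|\gamma|}\kappa t\Big)+o(1).
\]
A pair of equal signs with $\sigma_0=0$, even or not, satisfies
\[
y_{\pm1}(t)=
\begin{cases}
\frac12\log\big(2\frac{|\gamma|-2}{|\gamma|+2}\kappa t\big)+o(1),&\gamma<-2,\\[2pt]
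\frac1{p+1}\log\big((p+1)\kappa t\big)+o(1),&\gamma=-2.
\end{cases}
\]
The law $z\sim\frac12\log t$ was conjectured in \cite[Section 5.3]{I} for single waves with $\gamma<0$ and for pairs with $\gamma<-1$. It is true for single waves and for pairs with $\gamma<-2$. It fails at $\gamma=-2$, and there are no such pairs for $-2<\gamma<-1$. The signs $(+,+,-)$ with $\sigma_0=0$, whose occurrence is left open in \cite[Section 1.2]{I}, occur exactly when $|\gamma|\geq2$.
\end{remark}

The method also covers $\gamma=0$. For $p>2$ the next statement is due to C\^ote, Martel and Yuan \cite{CMY}, with a quantitative error term. Only the range $1<p\leq2$ is new.

\begin{theorem}\label{T3}
Let $p>1$, $\alpha>0$ and $\gamma=0$. A global solution either converges exponentially to a stationary solution, or satisfies
\[
\Big\|u(t)-\sigma\sum_{k=1}^K(-1)^kQ(\cdot-z_k(t))\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2}\to0
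\]
for some $K\geq2$ and $\sigma=\pm1$, where $\sum_kz_k$ converges and $\kappa te^{-(z_{k+1}-z_k)}\to\frac12k(K-k)$. All such $K$ and $\sigma$ occur.
\end{theorem}

We do not quantify the error in \eqref{law}, and we do not describe the set of initial data of a given type.

\subsection{Previous results}
The closest work is Ishizuka \cite{I}, for $p>2$ and $\gamma<2$. Besides the upper bounds above, it proves that every global solution has a type. It also constructs a single escaping wave for $\gamma<0$ and an even pair for $\gamma\leq-2$.

Without potential, decomposition along a sequence of times goes back to Feireisl \cite{F}, and the radial case was settled in \cite{BRS}. Two-soliton solutions were described in \cite{CMYZ,IN}, and all one-dimensional solutions in \cite{CMY}, for $p>2$. Recent work treats configurations in higher dimensions; see \cite{I2} and its references. For the Schr\"odinger equation with a repulsive delta potential, Gustafson and Inui \cite{GI} showed that logarithmic two-solitons exist for strength below $3/2$ and not above $2$. They conjectured that the threshold is $2$, which is the value found here for \eqref{DNKG}.

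The difficulty is that a wave at distance $z$ from the origin leaves an error of size $e^{-z}$ there. The square of this error is as large as the force on the wave. We therefore modulate around an exact solution of a constrained static problem, and read off the forces from its first integral. Profiles of this kind are familiar from the work of Carr and Pego \cite{CP} on metastable patterns; see \cite{JL} for related work on kinks. The centers then follow a perturbed gradient flow, which generalizes the system studied in \cite{CZ,CMY}. One Lyapunov function in the time $\log t$ gives both the signs and the asymptotics.

Several tools are borrowed. Section 2 adapts \cite{C,L,CMY,I}. The orthogonality condition is that of \cite{IN,I}, and the energy functional and the shooting argument follow \cite{CMYZ,CMY}. The comparison of modes in Lemma \ref{slave} is in the spirit of \cite{MZ}.

Throughout, $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing, and $\mu>0$ is a small constant which may decrease from line to line. Constants depend on $p,\alpha,\gamma$ and the type. In statements about one global solution they may also depend on that solution. \emph{In Sections 3--6 we assume $\gamma\neq0,2$.} These two values are treated in Section 7.

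\section{Uniform bound and soliton resolution}

For $p>2$ and $\gamma<2$ the next result is \cite[Theorem 1.1]{I}. We include the proof because our range is larger. When $\gamma=0$, a type means just a finite list of signs, and only the mutual distances are required to diverge.

\begin{proposition}\label{res}
Let $p>1$ and $\gamma\in\R$. Every global solution has a type.
\end{proposition}

\begin{proof}
\emph{Step 1: boundedness.} Put
\[
M=\tfrac12\|u\|_{L^2}^2+\alpha\int_0^t\|u\|_{L^2}^2,\qquad X=\|\partial_tu\|_{L^2}^2+2\alpha\int_0^t\|\partial_tu\|_{L^2}^2 .
\]
For a fixed $q\in(2,p+1)$ we have
\[
M''=(1+\tfrac q2)\|\partial_tu\|_{L^2}^2+(\tfrac q2-1)\langle\Lambda_\gamma u,u\rangle+(1-\tfrac q{p+1})\|u\|_{L^{p+1}}^{p+1}-qE_\gamma(\vec u).
\]
By \eqref{energy} and the inequality $\varphi(0)^2\leq\epsilon(\|\varphi\|_{H^1}^2+\|\varphi\|_{L^{p+1}}^{p+1})+C_\epsilon$,
\begin{equation}\label{vir}
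M''\geq(2+c)X+c\|\vec u\|_\cH^2-C .
\end{equation}
Since $|M'|\lesssim\|\vec u\|_\cH^2$, it follows that $M'$ is bounded or tends to $+\infty$. In the second case $M''\geq(2+c)X$ for large $t$. The Cauchy--Schwarz inequality gives $(M'-\alpha\|u(0)\|_{L^2}^2)^2\leq2MX$, so $MM''\geq(1+c/4)(M')^2$ for large $t$. Then $M^{-c/4}$ is positive, concave and strictly decreasing, which is impossible.

Thus $M'$ is bounded, and \eqref{vir} bounds $\int_t^{t+1}\|\vec u\|_\cH^2$. The Sobolev inequality on a space-time strip then bounds $\int_t^{t+1}\|u\|_{L^{2p}}^{2p}$. Choose $C_\gamma$ with $\Lambda_\gamma+C_\gamma\geq1$. The quantity $\|\partial_tu\|_{L^2}^2+\langle(\Lambda_\gamma+C_\gamma)u,u\rangle$ is comparable to $\|\vec u\|_\cH^2$, and its derivative is at most $C(\|u\|_{L^{2p}}^{2p}+\|u\|_{L^2}^2)$. Hence $\vec u$ is bounded in $\cH$.

\emph{Step 2: decay of the time derivatives.} By \eqref{energy}, $v=\partial_tu$ is in $L^2_{t,x}$. It solves
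\[
\partial_t^2v+2\alpha\partial_tv+(\Lambda_\gamma+C_\gamma)v=(f'(u)+C_\gamma)v\in L^2_{t,x}.
\]
The linear flow on the left decays exponentially on $L^2\times H^{-1}$, by the spectral theorem. Duhamel's formula gives $\partial_tu\to0$ in $L^2$ and $\Lambda_\gamma u-f(u)\to0$ in $H^{-1}$.

\emph{Step 3: compactness.} Let $t_n\to\infty$ and $u_n=u(t_n)$. We pass to subsequences freely. The weak limit of $u_n$ is a stationary solution; let $S_n$ initially be this limit. If $r_n=u_n-S_n$ does not tend to $0$ in $L^\infty$, choose $x_n$ with $|r_n(x_n)|\gtrsim1$. These points move away from the origin and from all previous centers. So $u_n(\cdot+x_n)$ converges weakly to a translate of $\pm Q$, and we add the corresponding wave to $S_n$. Each step lowers $\lim\|r_n\|_{H^1}^2$ by $\|Q\|_{H^1}^2$, so we reach $\|r_n\|_{L^\infty}\to0$ after a bounded number of steps. Pairing $\Lambda_\gamma r_n=f(S_n+r_n)-f(S_n)+o(1)$ with $r_n$ gives
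\[
\|r_n\|_{H^1}^2\lesssim r_n(0)^2+\int(|S_n|^{p-1}+|r_n|^{p-1})r_n^2+o(1)\to0 .
\]
Thus, for every $\epsilon>0$ and large $t$, $u(t)$ is within $\epsilon$ of some $S(y)$ with $D>1/\epsilon$, for one of finitely many types. For small $\epsilon$, different types give disjoint open sets. Since $u$ is continuous, the type is eventually constant.
\end{proof}

\section{Interaction of solitary waves}

Fix a type. In this section $\omega=e^{-D}$ is assumed to be small.

\subsection{Basic properties of the linearized operator}
The operator $-\partial_x^2+1-pQ^{p-1}$ has essential spectrum $[1,\infty)$, kernel $\R Q'$, and one negative eigenvalue, with a normalized eigenfunction $\phi$; see \cite{CGNT}.

The operator $\cL^0=\Lambda_\gamma-f'(Q_0)$ has the same essential spectrum, and its kernel is trivial. This is clear if $\sigma_0=0$, as $\gamma\ne2$. If $\sigma_0\neq0$, a zero mode is a multiple of $Q'(|x|+\xi)$ on each half-line. It is even, because $Q'(\xi)=-\frac\gamma2Q(\xi)\neq0$. The jump condition then gives $Q''(\xi)=\frac{\gamma^2}4Q(\xi)$, that is, $Q(\xi)^{p-1}=1-\frac{\gamma^2}4$. But $Q(\xi)^{p-1}=\frac{p+1}2(1-\frac{\gamma^2}4)$, a contradiction.

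Put
\[
\cL_y=\Lambda_\gamma-\sum_{k\in I\cup\{0\}}f'(Q_k),\qquad R_k=\partial_{y_k}Q_k\quad(k\in I).
\]
Let $(\phi_j)_{j\in J}$ list the functions $\phi(\cdot-z_k)$, $k\in I$, together with an orthonormal eigenbasis of the negative space of $\cL^0$. Denote the corresponding eigenvalues by $-\nu_j^2$. All these functions decay exponentially. Hence the $\phi_j$ and $R_k/\|Q'\|_{L^2}$ are orthonormal up to $O(\omega^\mu)$, and
\begin{equation}\label{modes}
\|\cL_yR_k\|_{H^{-1}}+\|(\cL_y+\nu_j^2)\phi_j\|_{H^{-1}}\lesssim\omega^\mu .
\end{equation}
Fix an odd $Z\in C_c^\infty(-1,1)$ with $\langle Z,Q'\rangle=-1$, and let $Z_k=\sigma_k(\sgn k)Z(\cdot-z_k)$. Then $\langle Z_k,R_l\rangle=\delta_{kl}+O(\omega^\mu)$.

\begin{lemma}\label{lin}
We have
\begin{equation}\label{coer}
\langle\cL_y\varphi,\varphi\rangle\geq c\|\varphi\|_{H^1}^2-C\sum_j\langle\varphi,\phi_j\rangle^2-C\sum_k\langle\varphi,R_k\rangle^2 .
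\end{equation}
Moreover, the map $\mathcal T_y(\varphi,\ell)=(\cL_y\varphi+\sum\ell_kZ_k,(\langle\varphi,Z_k\rangle)_k)$ from $H^1\times\R^I$ to $H^{-1}\times\R^I$ has a uniformly bounded inverse.
\end{lemma}

\begin{proof}
Take a partition $\sum_{k\in I\cup\{0\}}\chi_k^2=1$ with $\chi_k=1$ for $|x-z_k|\leq D/4$ and $|\chi_k'|\lesssim1/D$. Up to $O(D^{-2}\|\varphi\|_{H^1}^2)$, the left side of \eqref{coer} is the sum of the quadratic forms of the individual operators at $\chi_k\varphi$. The spectral theorem for each of them gives \eqref{coer}.

The map $\mathcal T_y$ is Fredholm of index zero, so an a priori bound suffices. Let $N=\|\mathcal T_y(\varphi,\ell)\|+\omega^\mu\|\varphi\|_{H^1}$. Pairing the first component with $R_k$ gives $|\ell|\lesssim N$. Write $\varphi=\varphi^\perp+\sum t_kR_k$ with $\varphi^\perp$ orthogonal to all $R_k$. By \eqref{modes}, $\|\cL_y\varphi^\perp\|_{H^{-1}}\lesssim N$ and $|\langle\varphi^\perp,\phi_j\rangle|\lesssim N$. Then \eqref{coer} gives $\|\varphi^\perp\|_{H^1}\lesssim N$, and the second component gives $|t_k|\lesssim N$.
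\end{proof}

\subsection{The static profile}

\begin{lemma}\label{prof}
There is a $C^1$ map $y\mapsto(U,\lambda)\in H^1\times\R^I$ such that
\begin{gather}
\Lambda_\gamma U-f(U)+\sum_{k\in I}\lambda_kZ_k=0,\qquad\langle U,Z_k\rangle=0\quad(k\in I),\label{Ueq}\\
\|U-S\|_{H^1}+|\lambda|+\|\partial_{y_k}U-R_k\|_{H^1}+|\nabla\lambda|\lesssim\omega^\mu.\label{Ues}
\end{gather}
\end{lemma}

\begin{proof}
The left sides of \eqref{Ueq} define a $C^1$ map of $(U,\lambda,y)$, which is $O(\omega^\mu)$ at $(S,0,y)$. Since $f'$ is locally H\"older continuous, its derivative in $(U,\lambda)$ is $\mathcal T_y+O(\omega^\mu+\|U-S\|_{H^1}^\mu)$. The contraction principle and the implicit function theorem give $(U,\lambda)$ and the first two bounds. Differentiate \eqref{Ueq} in $y_k$ and use $\langle Q_k,\partial_{y_k}Z_k\rangle=-1$. This gives
\[
(\mathcal T_y+O(\omega^\mu))(\partial_{y_k}U,\partial_{y_k}\lambda)=\mathcal T_y(R_k,0)+O(\omega^\mu),
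\]
and hence the last two bounds.
\end{proof}

By \eqref{Ueq}, $U-S$ is also $O(\omega^\mu)$ in $H^2(\R\setminus\{0\})$, and thus in $W^{1,\infty}$.

\subsection{Estimates of the forces}
Let $b_\pm=\sigma_{\pm1}e^{-y_{\pm1}}$, with $b_\pm=0$ if $K_\pm=0$, and let $B=|b_+|+|b_-|$. Define
\begin{equation}\label{Wdef}
W=W_0-\sum_{|k|\geq2}\sigma_k\sigma_{k^-}e^{-d_k},\qquad\rho=\rho_0+\sum_{|k|\geq2}e^{-d_k},
\end{equation}
where, in cases (a), (b), (c) of Theorem \ref{T2},
\[
\begin{array}{lll}
\text{(a)}&W_0=-\sigma_0e^{-\xi}(b_++b_-),&\rho_0=B,\\[2pt]
\text{(b)}&W_0=-\frac\beta2(b_+^2+b_-^2)-(1+\beta)b_+b_-,&\rho_0=B^2,\\[2pt]
\text{(c)}&W_0=\frac14(b_+-b_-)^2+\frac{|b_+|^{p+1}+|b_-|^{p+1}}{p+1},&\rho_0=B|b_+-b_-|+B^{p+1}.
\end{array}
\]
Regard $W$ as a function of the gaps $d_k$, and put $h_k=-\partial W/\partial d_k$ for $k\in I$, and $h_k=0$ for $k\notin I$. Then $-\partial_{y_k}W=h_k-h_{k^+}$. We have $h_k=-\sigma_k\sigma_{k^-}e^{-d_k}$ for $|k|\geq2$, and in the three cases $h_{\pm1}$ equals
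\[
-\sigma_0e^{-\xi}b_\pm,\qquad-\beta b_\pm^2-(1+\beta)b_+b_-,\qquad\tfrac12b_\pm(b_\pm-b_\mp)+|b_\pm|^{p+1}.
\]
These formulas imply
\begin{equation}\label{loj}
|W|\lesssim\rho\sim|h|\sim|\nabla W|.
\end{equation}
Only $\rho_0\lesssim|h_1|+|h_{-1}|$ needs comment. In case (b), $h_1=h_{-1}=0$ with $B>0$ forces $\beta=0$, or $\beta=-\frac12$ and $b_+=b_-$. Both are excluded, and we conclude by homogeneity. In case (c), $h_1+h_{-1}\gtrsim B^{p+1}$ and $|h_1-h_{-1}|\geq\frac12B|b_+-b_-|$.

\begin{proposition}\label{force}
We have $\lambda=-2c_Q^2\nabla W+O(\omega^\mu\rho)$. In particular, $|\lambda|\sim\rho$.
\end{proposition}

\begin{proof}
\emph{Step 1: pointwise decay.} Let $\Omega_q=\sum e^{-q|x-z_k|}$, where the sum is over $k\in I$, together with $k=0$ if $\sigma_0\neq0$. Fix $q\in(1/p,1)$. The kernel of $\Lambda_\gamma^{-1}$ is
\[
\tfrac12e^{-|x-x'|}+\tfrac\beta2e^{-|x|-|x'|}=O(e^{-|x-x'|}).
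\]
For any $\epsilon>0$ and small $\omega$, \eqref{Ues} gives $|f(U)|+|\sum\lambda_kZ_k|\leq\epsilon|U|+C_\epsilon\Omega_q$. Therefore
\[
|U|\leq C\epsilon\,e^{-|\cdot|}*|U|+C'_\epsilon\Omega_q .
\]
For small $\epsilon$, the operator $C\epsilon\,e^{-|\cdot|}*$ maps $1$ below $\frac12$ and $\Omega_q$ below $\frac12\Omega_q$. Iteration gives $|U|\lesssim\Omega_q$. Then $|f(U)|\lesssim\Omega_{pq}$ with $pq>1$, and one more use of the kernel gives $|U|\lesssim\Omega_1$.

\emph{Step 2: the first integral.} The function $\Pi=\frac12(U')^2-\frac12U^2+F(U)$ satisfies $\Pi'=U'\sum\lambda_kZ_k$ for $x\neq0$. Let $\Pi_k$ be its constant value between the support of $Z_k$ and that of $Z_{k^-}$, or the origin if $|k|=1$. Beyond the outermost supports $\Pi=0$, and we set $\Pi_k=0$ for $k\notin I$. Integration gives
\[
\Pi_k-\Pi_{k^+}=\lambda_k(1+O(\omega^\mu)).
\]
In particular $|\Pi_k|\lesssim|\lambda|$, and it suffices to prove
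\begin{equation}\label{Pi}
\Pi_k=2c_Q^2h_k+O(\omega^\mu(\rho+|\lambda|)).
\end{equation}

\emph{Step 3: a gap between two waves.} By reflection, let $k\geq1$. In the $k$-th gap, $(e^{-x}(U+U'))'=-e^{-x}f(U)$. Take $r=\mu'\log(1/\omega)$ with $\mu'>0$ small. Since $e^r(Q+Q')(-r)=2c_Q+O(e^{-(p-1)r})$, integration from $z_k-r$ gives
\begin{equation}\label{tail}
e^{-x}(U+U')(x)=e^{-z_k}(2c_Q\sigma_k+O(\omega^\mu))+\int_x^{z_k-r}e^{-x'}f(U)\,dx'.
\end{equation}
Let $k\geq2$ and let $x$ be the midpoint of the gap. By Step 1 the integral is $O(e^{-z_k-(p-1)r})$. Arguing in the same way from the other end, we find at the midpoint
\[
U+U'=(2c_Q\sigma_k+O(\omega^\mu))e^{-d_k/2},\qquad U-U'=(2c_Q\sigma_{k^-}+O(\omega^\mu))e^{-d_k/2}.
\]
Now $\Pi_k=-\frac12(U+U')(U-U')+F(U)$, and $F(U)=O(e^{-(p+1)d_k/2})$ there. This proves \eqref{Pi}. The same argument applies to $k=1$ in case (a), with $\sigma_0e^{-\xi}$ in place of $\sigma_{k^-}$.

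\emph{Step 4: the central gap when $\sigma_0=0$.} Put $v_0=U(0)$ and $P_\pm=v_0\pm U'(0^\pm)$. We have the exact relations
\begin{equation}\label{exact}
P_++P_-=(2-\gamma)v_0,\qquad\Pi_{\pm1}=\tfrac12P_\pm^2-v_0P_\pm+F(v_0).
\end{equation}
By Step 1, $|U|\lesssim|b_+|e^x+|b_-|e^{-x}$ in the central gap. So \eqref{tail} at $x=0^+$ and its reflection give $P_\pm=2c_Qb_\pm+O(\omega^\mu B)$. If $K_\pm=0$, we integrate from $\pm\infty$ instead. Hence $v_0=c_Q(1+\beta)(b_++b_-)+O(\omega^\mu B)$, and for some $\mu_0>0$,
\begin{equation}\label{quad}
\Pi_{\pm1}=2c_Q^2\big(-\beta b_\pm^2-(1+\beta)b_+b_-\big)+O(\omega^{\mu_0}B^2).
\end{equation}
This proves \eqref{Pi} in case (b). It also proves it in case (c) if $|b_+-b_-|\geq\omega^{\mu_0/2}B$.

\emph{Step 5: the critical case with $|b_+-b_-|<\omega^{\mu_0/2}B$.} We may assume $\sigma_{\pm1}=1$. By \eqref{exact} we can write $P_\pm=2v_0\pm n$, and then
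\begin{equation}\label{crit}
\begin{gathered}
\Pi_{\pm1}=\pm nv_0+\tfrac12n^2+F(v_0),\\
v_0=c_Qb_\pm(1+O(\omega^\mu)),\qquad n=O(\omega^\mu v_0).
\end{gathered}
\end{equation}
It remains to compute $n$. We first show that
\begin{equation}\label{local}
U(z_1-1)=Q(1)+O(|\lambda|),\qquad U(z_{-1}+1)=Q(1)+O(|\lambda|).
\end{equation}
Choose $\zeta=O(\omega^\mu)$ with $U(z_1-1)=Q(-1-\zeta)$. The first integral gives $U'(z_1-1)=Q'(-1-\zeta)+O(|\Pi_1|)$. By Gronwall's inequality, $U=Q(\cdot-z_1-\zeta)+O(|\lambda|)$ on the support of $Z_1$. Since $\langle U,Z_1\rangle=0$ and $\langle Q(\cdot-\zeta),Z\rangle=\zeta+O(\zeta^2)$, we get $\zeta=O(|\lambda|)$. The other estimate is symmetric.

Let $\Gamma(v)=v^2-2F(v)$, which is comparable to $v^2$ on $[0,Q(\frac12)]$. On $[0,z_1-1]$ we have $U\leq Q(\frac12)$ and $(U')^2=\Gamma(U)+2\Pi_1$. Moreover $\Pi_1=O(\omega^\mu v_0^2)$ and $U'(0^+)=v_0+n>0$. So $U$ is increasing there, and the mirror statement holds on the left. With \eqref{local}, this yields
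\[
y_{\pm1}-1=\int_{v_0}^{Q(1)}\frac{dv}{\sqrt{\Gamma(v)+2\Pi_{\pm1}}}+O(|\lambda|).
\]
Subtract these identities. Since $\Pi_1-\Pi_{-1}=2nv_0$ and $\int_{v_0}^{Q(1)}\Gamma^{-3/2}=(1+O(\omega^\mu))/(2v_0^2)$, we obtain
\[
y_1-y_{-1}=-\frac n{v_0}(1+O(\omega^\mu))+O(|\lambda|).
\]
As $b_+-b_-=-b_\pm(y_1-y_{-1})(1+O(\omega^\mu))$, it follows that
\[
nv_0=c_Q^2b_\pm(b_+-b_-)(1+O(\omega^\mu))+O(\omega^2|\lambda|).
\]
Finally, $n^2=O(\omega^\mu|nv_0|)$ and $F(v_0)=2c_Q^2b_\pm^{p+1}(1+O(\omega^\mu))$. Inserting these in \eqref{crit} gives \eqref{Pi}.
\end{proof}

\section{Dynamics close to solitary waves}

\subsection{Modulation of the centers}
Suppose that $\vec u$ is close to $(S(y^0),0)$ with $D(y^0)$ large. There is a unique $y$ near $y^0$ such that
\begin{equation}\label{orth}
\vec\ve=(\ve,\eta)=(u-U(y),\partial_tu)\quad\text{satisfies}\quad\langle\eta+2\alpha\ve,R_k\rangle=0\quad(k\in I).
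\end{equation}
Indeed, by \eqref{Ues} the Jacobian of these conditions in $y$ is close to $-2\alpha\|Q'\|_{L^2}^2\,\mathrm{Id}$. The conditions are $C^1$ on $\R^I\times L^2\times H^{-1}$, so $y$ is $C^1$ in time along a solution. For a solution satisfying \eqref{type}, this choice changes $y(t)$ by $o(1)$, and $\vec\ve\to0$.

From now on $\omega=e^{-D}+\|\vec\ve\|_\cH$. By \eqref{Ueq},
\begin{equation}\label{sys}
\partial_t\ve=\eta-\sum\dot y_k\partial_{y_k}U,\qquad
\partial_t\eta=-2\alpha\eta-\cL_y\ve+\sum\lambda_kZ_k+\mathcal R,
\end{equation}
where $\|\mathcal R\|_{L^2}\lesssim\omega^\mu\|\ve\|_{H^1}$. Differentiating \eqref{orth} and using \eqref{modes} and \eqref{Ues}, we get
\begin{equation}\label{ydot}
2\alpha\|Q'\|_{L^2}^2\,\dot y=\lambda+O\big(\omega^\mu(|\lambda|+\|\vec\ve\|_\cH)\big).
\end{equation}

\subsection{Energy estimates}
Put
\[
\nu_j^\pm=-\alpha\pm\sqrt{\alpha^2+\nu_j^2},\qquad a_j^\pm=\langle\eta-\nu_j^\mp\ve,\phi_j\rangle,\qquad a_k^0=\langle\eta,R_k\rangle .
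\]

\begin{lemma}\label{ener}
There are a functional $\cN\sim\|\vec\ve\|_\cH^2$ and constants $c_0,C_0>0$ such that, while $\omega$ is small,
\begin{align}
\dot\cN&\leq-c_0\cN+C_0(|a^+|^2+|\lambda|^2),\label{N}\\
\tfrac d{dt}|a^+|^2&\geq c_0|a^+|^2-C_0|\lambda|^2-C\omega^\mu\cN,\label{ap}\\
\big|\tfrac d{dt}|\lambda|^2\big|&\leq C\omega^\mu(|\lambda|^2+\cN).\label{lam}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathfrak e=|\lambda|+\omega^\mu\|\vec\ve\|_\cH$, so that $|\dot y|\lesssim\mathfrak e$. The bound on $\nabla\lambda$ gives \eqref{lam}. By \eqref{sys} and \eqref{modes},
\[
\dot a_j^\pm=\nu_j^\pm a_j^\pm+O(\mathfrak e),\qquad\dot a_k^0=-2\alpha a_k^0+O(\mathfrak e),
\]
which gives \eqref{ap}. Next, define
\[
\mathcal E=\tfrac12\|\eta\|_{L^2}^2+\tfrac12\langle\cL_y\ve,\ve\rangle+\alpha\langle\ve,\eta\rangle+\alpha^2\|\ve\|_{L^2}^2 .
\]
The system \eqref{sys} is the linear Klein--Gordon system for $\Lambda_\gamma$ with a continuous $\cH$-valued source, so the linear energy identity applies. Since $|(Q^{p-1})'|\lesssim1$, it gives
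\[
\dot{\mathcal E}=-\alpha\big(\|\eta\|_{L^2}^2+\langle\cL_y\ve,\ve\rangle\big)+O(\mathfrak e\|\vec\ve\|_\cH).
\]
Write $a=(a^+,a^-,a^0)$. We have
\[
\langle\ve,\phi_j\rangle=\frac{a_j^+-a_j^-}{\nu_j^+-\nu_j^-},\qquad\langle\ve,R_k\rangle=-\frac{a_k^0}{2\alpha}.
\]
By \eqref{coer}, both $\mathcal E$ and $\|\eta\|_{L^2}^2+\langle\cL_y\ve,\ve\rangle$ are therefore at least $c\|\vec\ve\|_\cH^2-C|a|^2$. For a large constant $L$, the functional $\cN=\mathcal E+L|a|^2$ is comparable to $\|\vec\ve\|_\cH^2$. Its derivative contains $-cL(|a^-|^2+|a^0|^2)$, which absorbs $C(|a^-|^2+|a^0|^2)$. Young's inequality gives \eqref{N}.
\end{proof}

\subsection{Estimate of the instability term}

\begin{lemma}\label{slave}
Let $\vec u$ satisfy \eqref{type}. Then either $\|\vec\ve\|_\cH\lesssim|\lambda|$ for all large $t$, or $\|\vec\ve\|_\cH+|\lambda|$ decays exponentially.
\end{lemma}

\begin{proof}
Let $M=2+2C_0/c_0$ and $\Xi=|a^+|^2-\frac{c_0}{2C_0}\cN-M|\lambda|^2$. For large $t$, Lemma \ref{ener} gives
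\[
\dot\Xi\geq\tfrac{c_0}2|a^+|^2-(C_0+c_0)|\lambda|^2\geq\tfrac{c_0}2\Xi .
\]
Since $\Xi\to0$, we have $\Xi\leq0$. So \eqref{N} becomes $\dot\cN\leq-\frac{c_0}2\cN+C_1|\lambda|^2$. With $M_1=8C_1/c_0$, \eqref{lam} gives
\[
\tfrac d{dt}(\cN-M_1|\lambda|^2)\leq-\tfrac{c_0}4(\cN-M_1|\lambda|^2)
\]
for large $t$. Either $\cN\leq M_1|\lambda|^2$ from some time on, or $\cN>M_1|\lambda|^2$ for all large $t$. In the second case $\dot\cN\leq-\frac{c_0}4\cN$.
\end{proof}

If $K=0$, there is no $\lambda$ and $U=Q_0$, so we obtain the first assertion of Theorem \ref{T2}. If $K\geq1$, exponential decay is impossible, since $y$ would converge by \eqref{ydot}. Whenever $\|\vec\ve\|_\cH\lesssim|\lambda|$ and $\omega$ is small, \eqref{ydot}, Proposition \ref{force} and \eqref{loj} give
\begin{equation}\label{red}
\dot y=-\kappa\nabla W(y)+O(e^{-\mu D}\rho),\qquad\dot W\leq-c\rho^2 .
\end{equation}

\section{Signs and asymptotics of the centers}

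\subsection{Two elementary lemmas}
Let $\vartheta_*$ denote $1$, $\frac12$, $\frac1{p+1}$ in cases (a), (b), (c) respectively. Then $\rho\geq B^{1/\vartheta_*}$.

\begin{lemma}\label{apriori}
Let $T\geq1$. Suppose that \eqref{red} and $W>0$ hold on $[T,T')$, and that $\rho\leq C_2/T$ at time $T$. Then on $[T,T')$
\begin{equation}\label{upper}
W\lesssim t^{-1},\qquad e^{-d_k}\lesssim t^{-1}\quad(|k|\geq2),\qquad B\lesssim t^{-\vartheta_*},
\end{equation}
with constants which depend on $C_2$ but not otherwise on $T$ or $T'$.
\end{lemma}

\begin{proof}
By \eqref{loj} and \eqref{red}, $\frac d{dt}W^{-1}\geq c$, so $W\lesssim1/t$. Let $t_1=\max(T,t/2)$. Then $\int_{t_1}^t\rho^2\lesssim W(t_1)\lesssim1/t$, and so $\int_{t_1}^t|\dot y|\lesssim1$. There is a time in $[t_1,t]$ at which $\rho\lesssim1/t$: take $T$ if $t_1=T$, and use the integral bound otherwise. The last two estimates hold at that time. They also hold at time $t$, because $y$ has moved by $O(1)$.
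\end{proof}

\begin{lemma}\label{alglem}
In case (b) with $K\geq1$, the system \eqref{alg} has a positive solution if and only if conditions (2) and (3) of admissibility hold. The solution is then unique.
\end{lemma}

\begin{proof}
If $K_+K_-=0$, then $\tau=0$, and the condition is $\beta<0$, that is, $\gamma<0$ or $\gamma>2$. Otherwise, put $x=1/(A_+A_-)$. The system reads $\beta A_\pm/A_\mp=\tau-\Theta_{\pm1}x$. Its positive solutions correspond bijectively to the $x>0$ for which
\[
(\tau-\Theta_1x)(\tau-\Theta_{-1}x)=\beta^2
\]
and both factors have the sign of $\beta$.

If $\beta>0$, this requires $\tau>0$, that is, $\sigma_1=-\sigma_{-1}$. On the allowed interval the product then decreases from $(1+\beta)^2$ to $0$, so there is exactly one solution.

If $\beta<0$, the product increases to $\infty$ on the allowed interval. It starts from $0$ if $\tau>0$, and from $(1+\beta)^2$ if $\tau<0$. So there is a solution, necessarily unique, exactly when $\tau>0$ or $(1+\beta)^2<\beta^2$. The last inequality means $|\gamma|>2$. For $-2\leq\gamma<0$, the inequality $\tau>0$ means $\sigma_1=-\sigma_{-1}$.
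\end{proof}

\subsection{Proof of admissibility and of Theorem \ref{T2}}
Let $\vec u$ satisfy \eqref{type} with $K\geq1$. Then \eqref{red} holds for large $t$. Since $W$ strictly decreases to $0$, it is positive. So \eqref{upper} holds, and $\omega\lesssim t^{-\mu}$.

\emph{Step 1: the Lyapunov function.} Let $s=\log(\kappa t)$, and denote $d/ds$ by a prime. For a parameter $\vartheta>0$ and $\theta$ as in \eqref{theta}, put
\[
w=y-\theta s,\qquad g=e^s\nabla W,\qquad G=|g+\theta|,\qquad\Phi=e^sW+\theta\cdot w .
\]
Summation by parts gives
\begin{equation}\label{parts}
\begin{gathered}
G\sim\sum_{k\in I}|e^sh_k-\Theta_k|,\\
\theta\cdot w=\sum_{|k|\geq2}\Theta_k(d_k-s)+\sum_{|k|=1}\Theta_k(y_k-\vartheta s).
\end{gathered}
\end{equation}
By \eqref{loj}, $e^s\rho\lesssim1+G$. Hence \eqref{red} gives
\begin{align}
w'&=-(g+\theta)+O(e^{-\mu s}(1+G)),\label{wp}\\
\Phi'&=e^s(W+\theta\cdot\nabla W)-G^2+O(e^{-\mu s}(1+G^2)).\label{Phip}
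\end{align}
We claim that, for $\vartheta=\vartheta_*$ and large $s$,
\begin{equation}\label{lyap}
\Phi'\leq-cG^2+Ce^{-\mu s}.
\end{equation}
In cases (a) and (b) this is immediate, since $W+\theta\cdot\nabla W=0$.

\emph{Step 2: proof of \eqref{lyap} in the critical case.} Here
\begin{equation}\label{hom}
W+\theta\cdot\nabla W=\tfrac{1-2\vartheta}4(b_+-b_-)^2+\big(\tfrac1{p+1}-\vartheta\big)\big(|b_+|^{p+1}+|b_-|^{p+1}\big).
\end{equation}
We first use the value $\vartheta=\frac12$, for which
\[
\Phi'\leq-c(G^2+e^sB^{p+1})+Ce^{-\mu s}.
\]
At each time one of the two numbers $b_\pm(b_\pm-b_\mp)$ is nonpositive, and for that sign $h_{\pm1}\leq B^{p+1}$. Since $\Theta_{\pm1}>0$, \eqref{parts} gives $G+e^sB^{p+1}\gtrsim1$. Thus $\Phi\leq-cs$ for large $s$.

Now $W>0$, and $d_k-s$ is bounded below for $|k|\geq2$. So \eqref{parts} forces $B\geq t^{\mu-1/2}$. On the other hand, \eqref{Wdef} and \eqref{upper} give $(b_+-b_-)^2\lesssim1/t$. Therefore
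\begin{equation}\label{sym}
|b_+-b_-|\lesssim e^{-\mu s}B,\qquad e^s(b_+-b_-)^2\lesssim e^{-\mu s}e^s\rho .
\end{equation}
We now take $\vartheta=\frac1{p+1}$. Then \eqref{Phip}, \eqref{hom} and \eqref{sym} give \eqref{lyap}.

\emph{Step 3: the limit.} Let $\vartheta=\vartheta_*$. By \eqref{upper} and \eqref{parts}, $\Phi$ is bounded below, so \eqref{lyap} gives $\int^\infty G^2\,ds<\infty$. By \eqref{wp}, the oscillation of $w$ on $[n,n+1]$ tends to $0$. Moreover, there are $s_n\in[n,n+1]$ with $G(s_n)\to0$. It suffices to find the limit of $w(s_n)$.

Along this sequence $e^sh_k\to\Theta_k>0$. For $|k|\geq2$ this says that $\sigma_k=-\sigma_{k^-}$ and $e^{s-d_k}\to\Theta_k$. The quantities $e^{\vartheta s-y_{\pm1}}$ are bounded by \eqref{upper}. Let $(A_+,A_-)$ be any limit point of them.
\begin{itemize}
\item In case (a), $-\sigma_0\sigma_{\pm1}e^{-\xi}A_\pm=\Theta_{\pm1}$. This determines $\sigma_{\pm1}$ and $A_\pm$.
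\item In case (b), the $A_\pm$ solve \eqref{alg}, so they are positive, and Lemma \ref{alglem} applies.
\item In case (c), \eqref{sym} gives $A_+=A_-$, and $e^s(h_1+h_{-1})\to\Theta$ gives $2A_\pm^{p+1}=\Theta$.
\end{itemize}
In every case the type is admissible and the limit point is unique. This proves \eqref{law}. \qed

\section{Existence of the admissible types}

We complete the proof of Theorem \ref{T1} for $\gamma\ne2$. The types with $K=0$ are realized by stationary solutions, so fix an admissible type with $K\geq1$. There are two cases.

\emph{Case 1: $\sigma_0\neq0$ or $\beta<0$.} Then $W>0$ everywhere. This is clear in cases (a) and (c). In case (b), $W_0=\frac{|\beta|}2(b_+^2+b_-^2)+\tau|b_+b_-|$ with $\tau\geq0$ or $|\tau|<|\beta|$.

\emph{Case 2: $\sigma_0=0$, $0<\gamma<2$ and $\sigma_1\sigma_{-1}=-1$.} Then $W$ changes sign, but $W>0$ whenever $y_1=y_{-1}$.

\emph{Step 1: the initial data.} We start at a large time $T$. In Case 1, define $y^0$ by $d_k=2\log T$ for all $k$. In Case 2, replace the two inner gaps by $d_{\pm1}=\frac12\log T\pm\ell\zeta$. Here $\zeta\in[-1,1]$ is a parameter, and $\ell>0$ is fixed with $\beta\cosh2\ell>1+\beta$. In both cases $\rho(y^0)\lesssim1/T$. In Case 2,
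\[
W(y^0)=T^{-1}(1+\beta-\beta\cosh2\ell\zeta)+O(T^{-2}),
\]
which is negative for $\zeta=\pm1$.

Let $M^2=2C_0/c_0$. For $\mathfrak a\in\R^J$ with $|\mathfrak a|\leq1$, let $\eta^0$ be the linear combination of the $\phi_j$ and $R_k$ such that
\[
\langle\eta^0,R_k\rangle=0,\qquad\langle\eta^0,\phi_j\rangle=M|\lambda(y^0)|\mathfrak a_j .
\]
Consider the solution with $\vec u(T)=(U(y^0),\eta^0)$. At time $T$ we have $y=y^0$, $a^+=M|\lambda|\mathfrak a$ and $\cN\lesssim|\lambda|^2$. Let $T^*\geq T$ be the first time at which
\begin{equation}\label{exit}
|a^+|\geq M|\lambda|\qquad\text{or}\qquad W\leq0,
\end{equation}
with $T^*=\infty$ if there is none.

\emph{Step 2: trapping.} Fix a large constant $M_1$, and then a small constant $\omega_0$. Suppose that $t\leq T^*$ and that $\omega\leq\omega_0$ on $[T,t]$. At a time when $\cN=M_1|\lambda|^2$, \eqref{N} and \eqref{lam} give
\[
\tfrac d{dt}(\cN-M_1|\lambda|^2)\leq\big(-c_0M_1+C_0(M^2+1)+C\omega^\mu\big)|\lambda|^2<0,
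\]
since $|\lambda|\sim\rho>0$. So $\cN<M_1|\lambda|^2$ persists, and \eqref{red} holds. Lemma \ref{apriori} then gives $\omega\lesssim t^{-\mu}$, uniformly in $T$ and in the parameters. For large $T$ this improves the assumption $\omega\leq\omega_0$. Hence the solution exists and obeys these bounds up to $T^*$. If $T^*=\infty$, then $\omega\to0$, and the solution has the required type.

\emph{Step 3: the topological argument.} Suppose that $T^*<\infty$ for all parameters. Both conditions in \eqref{exit} are crossed transversally. Indeed, $\dot W<0$ by \eqref{red}, and when $|a^+|=M|\lambda|$, \eqref{ap} and \eqref{lam} give
\[
\tfrac d{dt}(|a^+|^2-M^2|\lambda|^2)\geq(C_0-C\omega^\mu)|\lambda|^2>0 .
\]
Thus $T^*$ depends continuously on the parameters. In Case 2, consider the continuous map
\[
(\mathfrak a,\zeta)\mapsto(a^+,\,y_1-y_{-1})(T^*)\qquad\text{on }\{|\mathfrak a|\leq1\}\times[-1,1].
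\]
It does not vanish, since $|\lambda|>0$ and since $W\leq0$ implies $y_1\neq y_{-1}$. On the boundary we have $T^*=T$, and the map equals $(M|\lambda|\mathfrak a,2\ell\zeta)$. This has a positive scalar product with $(\mathfrak a,\zeta)$, which contradicts Brouwer's theorem. In Case 1 the same argument applies to $\mathfrak a\mapsto a^+(T^*)$. \qed

\section{The cases $\gamma=2$ and $\gamma=0$}

\subsection{Reduction for $\gamma=2$}
Now $\sigma_0=0$, and $\Lambda_2\geq0$ has the normalized zero mode $R_0=e^{-|x|}$. We add a small parameter $m$, add $|m|$ to $\omega$, and add $c_QmR_0$ to $S$. Instead of \eqref{Ueq} we solve
\begin{equation}\label{Ueq2}
\Lambda_2U-f(U)+\lambda_0\delta_0+\sum_{k\in I}\lambda_kZ_k=0,\qquad U(0)=c_Qm,\qquad\langle U,Z_k\rangle=0 .
\end{equation}
Lemmas \ref{lin} and \ref{prof} hold with the same proofs, with the extra pair $R_0$ and $Z_0=\delta_0$. In addition, $\partial_mU=c_QR_0+O(\omega^\mu)$. The vector $\lambda$ now includes $\lambda_0$.

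Section 4 needs a source in $L^2$. So let $\psi=(\Lambda_2+1)^{-1}\delta_0$ and $\tilde U=U+\lambda_0\psi$. The function $\psi$ decays exponentially, $\langle\psi,R_0\rangle=1$, and
\[
\Lambda_2\tilde U-f(\tilde U)+\lambda_0\psi+\sum_{k\in I}\lambda_kZ_k=O_{L^2}(\omega^\mu|\lambda|).
\]
We modulate $(m,y)$ around $\tilde U$, imposing \eqref{orth} also for $k=0$. Then \eqref{ydot} and Lemmas \ref{ener} and \ref{slave} hold with the same proofs, together with
\begin{equation}\label{mdot}
2\alpha c_Q\dot m=\lambda_0+O\big(\omega^\mu(|\lambda|+\|\vec\ve\|_\cH)\big).
\end{equation}

We next compute the forces. Define $W$ and $\rho$ by \eqref{Wdef} with
\[
W_0=\tfrac12(b_+^2+b_-^2)-m(b_++b_-)-\tfrac2{p+1}|m|^{p+1},\qquad\rho_0=B^2+|m|B+|m|^{p+1}.
\]
Then $h_{\pm1}=b_\pm(b_\pm-m)$, and we put $h_0=-\partial_mW=b_++b_-+2f(m)$.

Apply Step 1 of Proposition \ref{force} on each half-line. We use the Dirichlet Green function, which is bounded by $e^{-|x-x'|}$, and add $|m|e^{-q|x|}$ to the weight. This gives
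\[
|U-c_Qme^{-|x|}|\lesssim|m|^pe^{-|x|}+\Omega_1 .
\]
Steps 2 and 3 are unchanged. In \eqref{tail} at $x=0^+$, we may replace $f(U)$ by $f(c_Qme^{-x'})$ with an error $O(\omega^\mu(B+|m|^p))$. Since $\int_0^\infty e^{-x}f(c_Qme^{-x})\,dx=2c_Qf(m)$, we get
\[
P_\pm=2c_Q(b_\pm+f(m))+O(\omega^\mu(B+|m|^p)).
\]
The jump condition is $\lambda_0=P_++P_-$. The second identity in \eqref{exact} still holds, with $F(v_0)=2c_Q^2|m|^{p+1}$. Therefore
\begin{equation}\label{force2}
\begin{aligned}
\lambda_0&=2c_Qh_0+O(\omega^\mu(B+|m|^p)),\\
\lambda_k&=-2c_Q^2\partial_{y_k}W+O(\omega^\mu\rho)\qquad(k\in I).
\end{aligned}
\end{equation}
We also have the identity
\begin{equation}\label{id2}
h_1+h_{-1}+mh_0=b_+^2+b_-^2+2|m|^{p+1}.
\end{equation}
Together with $|mb_\pm|\leq|h_{\pm1}|+b_\pm^2$ and \eqref{force2}, it yields $\rho\lesssim|\lambda|$, and then $|mh_0|\lesssim\omega^\mu|\lambda|$.

The error in $\lambda_0$ need not be small compared with $|\lambda|$, so we work with the exact energy
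\[
V=\frac{E_2(U,0)-KE_0(Q,0)}{2c_Q^2}.
\]
By \eqref{Ueq2}, $\partial_mV=-\lambda_0/(2c_Q)$ and $\partial_{y_k}V=-\lambda_k(1+O(\omega^\mu))/(2c_Q^2)$. Also $V\to0$ as $\omega\to0$. Integrate \eqref{force2} first to $m=0$, and then along the ray on which all gaps grow at unit speed. With \eqref{ydot} and \eqref{mdot}, we obtain
\begin{equation}\label{V}
V=W+O(\omega^\mu\rho),\qquad\dot V\leq-c|\lambda|^2\quad\text{whenever }\|\vec\ve\|_\cH\lesssim|\lambda|.
\end{equation}

The proof of Lemma \ref{apriori} now applies to $V$, since $|V|\lesssim\rho\lesssim|\lambda|$ and $|\dot y|\lesssim|\lambda|$. Under its hypotheses, with $V>0$ in place of $W>0$, it gives $\int_{t_1}^t|\lambda|^2\lesssim1/t$ and
\begin{equation}\label{upper2}
e^{-d_k}\lesssim t^{-1}\quad(|k|\geq2),\qquad B\lesssim t^{-1/2},\qquad\omega\lesssim t^{-\mu}.
\end{equation}
For the last bound, note that $V>0$ implies $|m|^{p+1}\lesssim|m|B+t^{-1}$.

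\subsection{Proof of Theorems \ref{T1} and \ref{T2} for $\gamma=2$}
Let $\vec u$ satisfy \eqref{type}. If $K=0$, then $\lambda_0=4c_Qf(m)(1+o(1))$. In the first alternative of Lemma \ref{slave}, \eqref{mdot} shows that $|m|$ is eventually nondecreasing, so $m=0$ and $\vec u=0$. In the second, $\vec u$ decays exponentially.

Let $K\geq1$. As before, $\|\vec\ve\|_\cH\lesssim|\lambda|$ and $V>0$ for large $t$, so \eqref{upper2} holds. Use the notation of Section 5.2, now with
\[
\Phi=e^sV+\theta\cdot w,\qquad G=|g+\theta|+e^s|\lambda_0|.
\]
Then $e^s|\lambda|\lesssim1+G$, and \eqref{wp} holds. A direct computation gives
\[
W+\theta\cdot\nabla_yW=-(1-\vartheta)mh_0+(\tfrac12-\vartheta)(b_+^2+b_-^2)+2(\tfrac p{p+1}-\vartheta)|m|^{p+1}.
\]
The term $e^s(\partial_mV)m'$ in $\Phi'$ equals a negative multiple of $(e^s\lambda_0)^2$, up to $O(e^{-\mu s}(1+G^2))$. Hence
\begin{equation}\label{lyap2}
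\Phi'\leq-cG^2+(\tfrac12-\vartheta)e^s(b_+^2+b_-^2)+2(\tfrac p{p+1}-\vartheta)e^s|m|^{p+1}+Ce^{-\mu s}.
\end{equation}

\emph{Case (d): $b_+b_-\geq0$.} For large $t$ there is a time in $[t/2,t]$ at which $|\lambda|\lesssim1/t$. At that time $|m|^{p+1}\lesssim1/t$, and $B\lesssim|m|^p+t^{-1}$ by \eqref{force2}. Since $y$ moves by $O(1)$ on $[t/2,t]$, we get $B\lesssim t^{-p/(p+1)}$.

Take $\vartheta=\frac p{p+1}$. Then $\Phi$ is bounded below, \eqref{lyap} holds, and $e^sB^2\to0$. We argue as in Step 3 of Section 5.2. Along $s_n$, the gaps with $|k|\geq2$ behave as before, and $-e^smb_\pm\to\Theta_{\pm1}$. By \eqref{force2} and $e^s\lambda_0\to0$, we have $B=2|m|^p(1+o(1))$. Thus $2e^s|m|^{p+1}\to\Theta$, which gives the stated $A_\pm$.

\emph{Case (e): $b_+b_-<0$.} First take $\vartheta=\frac p{p+1}$. One of the numbers $-mb_\pm$ is nonpositive, and for that sign $h_{\pm1}\leq B^2$. So $G+e^sB^2\gtrsim1$, and \eqref{lyap2} gives $\Phi\leq-cs$. By \eqref{parts}, $B\geq t^{\mu-p/(p+1)}$. Interpolating between $|m|^{p+1}\leq\rho$ and $|m|\leq\rho/B$, we find
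\[
e^s|m|^{p+1}\leq e^s\rho^2B^{-(p+1)/p}\lesssim e^{-\mu s}(1+G^2).
\]
Now take $\vartheta=\frac12$. Then \eqref{lyap2} gives \eqref{lyap}, and $\Phi$ is bounded below by \eqref{upper2}, so Step 3 of Section 5.2 applies again. Along $s_n$, \eqref{id2} gives $e^s(b_+^2+b_-^2)\to\Theta$. Hence $|m|\leq\rho/B\lesssim B$, and \eqref{force2} gives $b_++b_-=o(B)$. Thus $A_+^2=A_-^2=\Theta/2$.

In both cases the signs alternate on each side, which is all that admissibility requires for $\gamma=2$.

\emph{Existence.} Fix an admissible type with $K\ge1$. We follow Case 2 of Section 6, with $\tilde U$ and $V$ in place of $U$ and $W$, and with $\eta^0$ also orthogonal to $R_0$. The initial parameters are $d_k=2\log T$ for all $k$ and $m=\zeta T^{-1/(p+1)}$, so that $\rho\lesssim1/T$. By \eqref{V}, $V<0$ at time $T$ if $\zeta=\pm1$, whereas $V>0$ whenever $m=0$. Trapping follows from \eqref{upper2}, and transversality from \eqref{V} and $|\lambda|\gtrsim\rho>0$. Brouwer's theorem, applied to $(\mathfrak a,\zeta)\mapsto(a^+,m)(T^*)$, gives a solution of the required type. \qed

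\subsection{Proof of Theorem \ref{T3}}
Let $\gamma=0$. Number the waves given by Proposition \ref{res} from left to right by $I=\{1,\dots,K\}$. Put $y_k=z_k\in\R$, $D=\min_{k\geq2}d_k$ and $Q_0=W_0=\rho_0=0$. The origin plays no role, and $\Pi_1=h_1=0$. Sections 3 and 4 apply with the central gap omitted.

If $K\leq1$, then $U=S$ and $\lambda=0$. Lemma \ref{slave} and \eqref{ydot} give exponential convergence.

If $K\geq2$, then \eqref{red} holds, and we apply Section 5.2 with $\vartheta=(1-K)/2$. Here $\Theta_1=0$, and $\Theta_{k+1}=\frac12k(K-k)>0$ for $1\leq k<K$. So $\Phi$ involves only the gaps $d_2,\dots,d_K$, and $W+\theta\cdot\nabla W=0$. We conclude as before that the signs alternate and that $\kappa te^{-d_k}\to\Theta_k$. Since $\sum_k\partial_{y_k}W=0$, \eqref{red} gives $\sum_k\dot y_k=O(t^{-1-\mu})$, so $\sum_ky_k$ converges. Finally, $W>0$ for alternating signs, and Case 1 of Section 6 gives existence. \qed

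\end{document}
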